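# Closed-form Arnold tongues for pairs of opto-thermally driven, mechanically coupled micro-oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when two detuned, elastically coupled, laser-driven micro-beams synchronize. In the limit of weak nonlinearity and high quality factor, we find all phase-locked states of the six-dimensional lumped-parameter model and give a closed-form stability criterion. Near the oscillation threshold, the in-phase and out-of-phase Arnold tongues are bounded by explicit algebraic curves. The lag of the mean beam temperature can open a band of coupling strengths in which no locked state is stable, and we give a condition under which this band begins with an attracting torus. We also prove an explicit condition for in-phase locking from almost every initial state. For large lag parameter, this condition reaches the edge of the tongue to leading order.

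## I. Introduction

Two self-sustained oscillators can settle on a common frequency when their coupling overcomes their detuning. The parameter region where this happens is the Arnold tongue. Its shape matters for micro-electro-mechanical (MEMS) clocks and sensors, in which coupling is usually elastic and frequency depends strongly on amplitude [1], [2]. A beam suspended in a laser interference field is a simple limit cycle oscillator (LCO) of this kind, sustained by feedback between displacement and heating [3].

Bhaskar, Walth, Rand and Zehnder [4] charted the tongue of two such beams by experiment and numerical integration. With increasing coupling, identical model beams passed from out-of-phase locking, through a quasi-periodic state, to in-phase locking. A companion study found bistability [5]. The closest analytical work treats a simplified model, for identical beams in [6] and detuned beams in [7]. The amplitude equations of [6] eliminate the temperature and give the reactively coupled Stuart–Landau pair, which is also studied in [1], [8], [9]. As [6] points out, these equations keep the out-of-phase state stable at every coupling, so they miss its loss of stability.

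In this work, we keep the mean temperatures as slow variables and derive the tongues of the model in [4], with proofs. The underlying physical idea comes from laser dynamics. There, a delayed nonlinearity transfers energy between modes [10] and governs the stability of symmetric and asymmetric locked states [11], [12]. The conservative part of our slow flow is the self-trapping dimer [13]. To our knowledge, the stability criterion, the tongue geometry and the global condition below are new.

Section II derives the slow flow and classifies the locked states. Section III treats motions away from locking. Section IV compares the formulas with the computations reported in [4].

## II. Local analysis: locked states of coupled micromechanical LCOs

In this section, we reduce the model to a slow flow, decide the stability of every locked state, and describe the two tongues.

### A. Model and perturbation methods

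The displacements $z_j$ and temperatures $T_j$, $j=1,2$, obey [4]

$$\ddot z_j+\frac{\dot z_j}{Q}+\kappa_j(1+CT_j)z_j+\beta z_j^3+\zeta(z_j-z_{3-j})=DT_j,\tag{1}$$

$$\dot T_j=-BT_j+HPf(z_j),\qquad f(z)=\alpha+\gamma\sin^2 2\pi(z-\bar z).\tag{2}$$

Here $P$ is the laser power, $\kappa_1=1$, $\beta<0$ and $\zeta,B>0$. Define

$$p=2\pi QDHP\gamma\sin4\pi\bar z,\qquad \psi(r)=2J_1(r)/r.\tag{3}$$

We assume $p>1$, so that the laser is above the oscillation threshold. Let $r_0$ be the first positive root of $p\psi(r_0)=1$, and let $A_0=r_0/4\pi$. This will be the amplitude of an uncoupled beam. Set

$$\varepsilon=\tfrac34|\beta|A_0^2,\quad \eta=\frac{p-1}{Q\varepsilon},\quad K=\frac\zeta\varepsilon,\quad d=\frac{\kappa_2-\kappa_1}{2\varepsilon},\quad b=\frac B\varepsilon,\quad \Lambda=-\frac{C\cot4\pi\bar z}{2\pi BD}.\tag{4}$$

The numbers $K$, $d$ and $b$ are the scaled coupling, detuning and cooling rate. We call $\Lambda$ the lag parameter. We fix $p,K,d,b,\Lambda,\alpha,\gamma,\bar z$, with $\sin8\pi\bar z\ne0$, and take $\varepsilon$ and $\eta$ small.

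With $\tau_j=BT_j/(HP)$, we have $\dot\tau_j=\varepsilon b(f(z_j)-\tau_j)$, $DT_j=\eta D_0\tau_j$ and $CT_j=\varepsilon\eta C_0\tau_j$, where

$$D_0=\frac{p}{2\pi b\gamma(p-1)\sin4\pi\bar z},\qquad C_0=-\frac{\Lambda p}{\gamma(p-1)\cos4\pi\bar z}.$$

Put $A_0c_j=z_j-\eta D_0\tau_j-i\dot z_j$, $\delta_1=0$ and $\delta_2=2d$. Then (1) is exactly

$$\frac{A_0}{\varepsilon}(\dot c_j-ic_j)=i\Big[\delta_jz_j-\frac{4z_j^3}{3A_0^2}+K(z_j-z_{3-j})+\eta\kappa_jC_0\tau_jz_j+\frac{\eta\dot z_j}{p-1}\Big]-\eta bD_0\big(f(z_j)-\tau_j\big).\tag{5}$$

Write $c_j=a_je^{it}$, $n_j=|a_j|^2$ and

$$\theta_j=\frac{p(\tau_j-f(0))}{\gamma(p-1)\cos4\pi\bar z}.$$

We average over $t$ using the Jacobi–Anger expansion of $f$. The static offset $\eta D_0\tau_j$ drops out of the amplitude equation at order $\eta$, because it multiplies terms that are even in the oscillation. After removing a common frequency shift, the slow flow is

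$$\begin{aligned}2a_j'&=i\big[(\delta_j-n_j-\eta\Lambda\theta_j)a_j+K(a_j-a_{3-j})\big]+\eta g(n_j)a_j+O(\eta^2),\\ \theta_j'&=b\big(h(n_j)-\theta_j\big)+O(\eta).\end{aligned}\tag{6}$$

Primes denote derivatives with respect to $\varepsilon t$, and

$$g(n)=\frac{p\psi(r_0\sqrt n)-1}{p-1},\qquad h(n)=\frac{p\,[1-J_0(r_0\sqrt n)]}{2(p-1)}.\tag{7}$$

To remove the common phase, let $X+iY=2\bar a_1a_2$, $Z=n_1-n_2$ and $N=n_1+n_2$. Then $(x,y,m)=(X,Y,Z)/N$ is a unit vector. With $g_j=g(n_j)$, $\Gamma(n)=ng(n)$ and $\Gamma_j=\Gamma(n_j)$, we obtain, up to $O(\eta^2)$,

$$\begin{aligned}X'&=-\omega Y+\tfrac\eta2(g_1+g_2)X, & Y'&=\omega X-KZ+\tfrac\eta2(g_1+g_2)Y,\\ Z'&=KY+\eta(\Gamma_1-\Gamma_2), & N'&=\eta(\Gamma_1+\Gamma_2),\end{aligned}\tag{8}$$

where $\omega=d+Z/2+\eta\Lambda(\theta_1-\theta_2)/2$.

Throughout, we work in a shell $N_1\le N\le N_2$ with arbitrary fixed $0<N_1<1$ and $N_2>2$. A *locked state* is a periodic solution of (1)–(2) in this shell that closes after one mechanical cycle.

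### B. Analytical results: existence and stability of locked states

A *root* is a triple $(N,x,m)$ with $x^2+m^2=1$ that satisfies

$$d=m\Big(\frac Kx-\frac N2\Big),\qquad \Gamma_1+\Gamma_2=0,\qquad n_{1,2}=\frac{N(1\pm m)}2.\tag{9}$$

It is *in-phase* if $x>0$ and *out-of-phase* if $x<0$. Let $G_j$ and $F_j$ be the derivatives of $\Gamma$ and $h$ at $n_j$, and define

$$\Omega^2=\frac{K^2}{x^2}-\frac{KNx}2,\tag{10}$$

$$\lambda=\frac{G_1+G_2}2+\frac{(G_1-G_2)mK^2}{2x^2\Omega^2},\tag{11}$$

$$2\rho=G_1+G_2-\lambda-\frac{\Lambda bKNx(F_1+F_2)}{4(b^2+\Omega^2)}.\tag{12}$$

**Theorem 1.** *Suppose that each root in the shell is interior and has $\Omega\ne0$ and $\lambda\ne0$, and that $\rho\ne0$ whenever $\Omega^2>0$. For all sufficiently small $\varepsilon,\eta>0$, with no restriction on their ratio, the locked states correspond one-to-one to the roots and lie within $O(\varepsilon+\eta)$ of them. A locked state is orbitally asymptotically stable if*

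$$\Omega^2>0,\qquad\lambda<0,\qquad\rho<0,$$

*and is linearly unstable otherwise.*

*Proof.* We begin with the slow flow. At $\eta=0$, its equilibria satisfy $Y=0$ and $(d+Z/2)X=KZ$, which is the first equation of (9). At fixed $N$ we have $\delta X=-Z\,\delta Z/X$, and linearization gives $\delta Z''=-\Omega^2\delta Z$. The eigenvalues are therefore $0,\pm i\Omega,-b,-b$.

For $\Omega\neq0$, these equilibria form a curve. Differentiating $d+Z/2=KZ/X$, with $X^2=N^2-Z^2$, gives

$$\frac{dZ}{dN}=\frac{mK^2}{x^2\Omega^2}.$$

So $\lambda$ is the derivative of $\Gamma_1+\Gamma_2$ along the curve. Each root thus continues to an equilibrium for $\eta>0$, and the zero eigenvalue becomes $\eta\lambda+O(\eta^2)$.

When $\Omega^2>0$, the first-order shift of $\pm i\Omega$ is the sum of two contributions.

First, freeze the temperatures. In the coordinates $(n_1,n_2,\arg(X+iY))$, the conservative terms are divergence-free and the gain leaves the angle unchanged. The trace is $\eta(G_1+G_2)$, so the real parts of the pair add up to $\eta(G_1+G_2-\lambda)$.

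Second, restore the temperatures. On the unperturbed eigenvector with eigenvalue $\mu=i\Omega$, we have $\delta N=0$ and

$$\delta\theta_1-\delta\theta_2=\frac{b(F_1+F_2)}{2(b+\mu)}\,\delta Z.$$

The thermal feedback alone therefore changes the characteristic equation to

$$\mu^2+\Omega^2=\frac{\eta\Lambda bKNx(F_1+F_2)}{4(b+\mu)}.$$

Since $\operatorname{Re}[1/(i\Omega(b+i\Omega))]=-1/(b^2+\Omega^2)$, the total real part is $\eta\rho+O(\eta^2)$.

We now pass to the full model. In the shell, at least one $c_j$ is bounded away from zero, so its phase defines a local section. The return map has the form $\mathrm{id}+2\pi\varepsilon\mathcal F$. Here $\mathcal F$ is smooth in $(\varepsilon,\eta)$ up to zero and equals the slow flow at $\varepsilon=0$.

At $\eta=0$, the mechanical equations are autonomous and Hamiltonian, with energy $A_0^2N/2+O(\varepsilon)$. Use this energy, divided by $A_0^2/2$, as a coordinate in place of $N$. The corresponding component of $\mathcal F$ vanishes at $\eta=0$, so it is $\eta$ times a smooth function. After division by $\eta$, the fixed-point equations at $\varepsilon=\eta=0$ are (9), $y=0$ and $\theta_j=h(n_j)$. Their solutions are nondegenerate because $\Omega\lambda\ne0$. The implicit function theorem and compactness give the one-to-one correspondence.

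The two thermal multipliers are stable, and $\Omega^2<0$ gives an unstable multiplier. Suppose that $\Omega^2>0$. The three mechanical eigenvalues of $D\mathcal F$ are then simple, hence smooth in $(\varepsilon,\eta)$.

At $\eta=0$, the corresponding multipliers have modulus exactly one, because the return map preserves energy and preserves area on each energy level. The same is true at $\varepsilon=0$. The logarithms of their moduli are therefore divisible by $\varepsilon\eta$. By the slow-flow calculation, they equal $2\pi\varepsilon\eta(\lambda+O(\varepsilon+\eta))$ and $2\pi\varepsilon\eta(\rho+O(\varepsilon+\eta))$. ∎

An unstable periodic orbit attracts only a set of measure zero. Thus, when no root is stable, almost no solution converges to a locked state.

### C. Analytical results: in-phase synchronization

Theorem 1 holds at any $p>1$. From here on, we take $\Lambda\ge0$ and consider the onset limit $p\downarrow1$. In this limit $g\to1-n$ and $h\to n$, together with their derivatives. The roots become

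$$N=\frac2{2-x^2},\qquad d=m\Big(\frac Kx-\frac1{2-x^2}\Big).\tag{13}$$

Put $q=x^3/(2-x^2)$, so that $x^2\Omega^2=K(K-q)$. Then $\lambda=1-N-Nm^2K^2/(x^2\Omega^2)$, which is negative whenever $\Omega^2>0$. Also $4\rho/(Nx^2)=R$, where

$$R=U-1-\frac{\Lambda bK}{x(b^2+\Omega^2)},\qquad U=\frac{2K(1-x^2)}{x^2(K-q)}.\tag{14}$$

We call a root *stable* if $K>q$ and $R<0$. Off the curves where a hypothesis of Theorem 1 fails, the roots and their stability carry over to (1)–(2) for $p$ close to 1 and small $\varepsilon,\eta$.

The condition $R=0$ is a cubic in $K$:

$$\big[(2-3x^2)K+x^2q\big]\big[b^2x^2+K(K-q)\big]=\Lambda bx^3K(K-q).\tag{15}$$

Equations (13) and (15) give the tongue boundaries, parametrized by $x$. The next two theorems describe the regions that they enclose.

**Theorem 2.**

*(i) For $K>1$, there is exactly one in-phase root at each $d$. It is stable precisely on an interval $|d|<d_{\rm in}(K)$, with $0<d_{\rm in}<\infty$.*

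*(ii) There is $K_{\min}\in(0,1)$ such that no in-phase root is stable for $K\le K_{\min}$. For $K_{\min}<K<1$, a stable in-phase root with $m>0$ exists precisely for $d$ in a bounded open interval, whose upper end we again call $d_{\rm in}(K)$. This root is unique. The roots with $m<0$ are the mirror images under $d\to-d$.*

*(iii) For $d=0$ and $K<1$, the equal-amplitude in-phase root is unstable. There are two other in-phase roots, given by $K=x/(2-x^2)$. They are stable precisely when*

$$b^2(2-x^2)^2+1-x^2<\Lambda bx^2.\tag{16}$$

*(iv) As $\Lambda\to\infty$ at fixed $K$ and $b$, we have $d_{\rm in}\sim(\Lambda bK^2/2)^{1/3}$. For $\Lambda=0$, we have instead $d_{\rm in}<K/\sqrt2$ and $K_{\min}=0.985\ldots$*

*Proof.* Stability requires $K>q$. On that range, $d$ increases with $m$, since its derivative is $[K-x^2q/(2-x^2)]/x^3>0$. It therefore suffices to find the stable values of $x$.

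The inequality $R<0$ is equivalent to $\Phi<\Lambda b$, where

$$\begin{aligned}\Phi&=\frac{b^2}K(xU-x)+\frac{K-q}x(U-1)\\&=\frac{b^2}K(xU-x)+K\Big(\frac2{x^3}-\frac3x\Big)+\frac{x^2}{2-x^2}.\end{aligned}\tag{17}$$

Let $e(x)=2/(1+(1+x)^2)-1$. Partial fractions give

$$\frac{xU}2=\frac1x+e+(1-K)\frac{x+e}{K-q}.\tag{18}$$

On $[0,1]$, the function $e$ is convex and decreasing, with value $0$ and slope $-1$ at the origin. Hence $x+e$ is nonnegative, increasing and convex. So is $1/(K-q)$ on the range $q<K$, and therefore so is their product.

For $K>1$, (18) shows that $xU$ and $U$ decrease, with $U(1)=0$. By the first line of (17), $\Phi$ decreases strictly from $+\infty$ as long as $U>1$, and it is negative once $U<1$. The stable set is an interval $(x_1,1]$, which proves (i).

For $K<1$, (18) shows that $xU$ is convex. By the second line of (17), $\Phi$ is strictly convex. It tends to $+\infty$ both as $x\to0$ and as $q\to K$. The stable set is therefore an open interval or is empty.

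To see how this set depends on $K$, start at a stable root and increase $x$ while holding $\ell=(K-q)/x$ fixed. Then $K=\ell x+q$ increases to $1+\ell$. Meanwhile $x/K$ and

$$U=\frac{2(1-x^2)}{x^2}+\frac{2(1-x^2)}{(2-x^2)\ell}$$

both decrease. Thus $\Phi=(b^2x/K+\ell)(U-1)$ stays below $\Lambda b$, and stable roots exist at every larger $K<1$.

Next, $U<1$ is equivalent to $K(3x^2-2)>x^2q$. This has a solution exactly when $K$ exceeds the minimum of $x^5/[(2-x^2)(3x^2-2)]$ over $2/3<x^2\le1$. The minimum is $0.985\ldots$, attained at $x^2=4-\sqrt{28/3}$. It bounds $K_{\min}$ from above, with equality for $\Lambda=0$.

For a lower bound, let $K\le0.09$. Then $q<K$ implies $x^3<2K$ and $x^2<1/3$. Hence $U-1\ge x^{-2}$ and $\Phi\ge b^2/(Kx)\ge b^2/(2K^{4/3})$. For $\Lambda>0$, this gives

$$K_{\min}\ge\min\{0.09,\,(b/2\Lambda)^{3/4}\},\tag{19}$$

and (ii) follows.

For (iii), the root $m=0$ has $\Omega^2=K(K-1)<0$. At the other roots, $K-q=Km^2$ and $U=2/x^2$. Substitution into $\Phi<\Lambda b$ gives (16).

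For (iv), we have $\Phi\sim2K/x^3$ and $d\sim K/x$ as $x\to0$. When $\Lambda=0$, stability forces $x^2\ge2/3$, and then (13) gives $d_{\rm in}<K/\sqrt2$. ∎

### D. Analytical results: out-of-phase synchronization

**Theorem 3.** *There is exactly one out-of-phase root at each $(d,K)$. It is stable precisely when $|d|<d_{\rm out}(K)$, where $d_{\rm out}(K)\to1/2$ as $K\to0$. Moreover, $d_{\rm out}(K)>0$ if and only if*

$$K^2-(\Lambda b-1)K+b^2>0.\tag{20}$$

*Proof.* Here $\Omega^2>0$ automatically. Put $w=x^2$, $u=K/\sqrt w$ and $\chi=w/(2-w)$. Then

$$|d|=\sqrt{1-w}\,\Big(u+\frac1{2-w}\Big)$$

decreases strictly from $\infty$ to $0$ as $w$ increases from $0$ to $1$. This proves uniqueness.

Write $R=-1+U+\Lambda b/M$, where

$$U=\frac{2(1-w)\phi}w,\qquad \phi=\frac u{u+\chi},\qquad M=\frac{b^2}u+u+\chi.$$

Since $\phi$ decreases with $w$, we have $dU/dw\le-2\phi/w^2$. Also $dM/dw\ge-u/(2w)$ and $u/M\le\phi$. At any zero of $R$ we have $\Lambda b/M\le1$, so

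$$\frac{dR}{dw}\le\phi\Big(-\frac2{w^2}+\frac1{2w}\Big)<0.$$

Because $R\to+\infty$ as $w\to0$, the stable set is an interval $(w_*,1]$ if $R(1)<0$, and is empty otherwise. The inequality $R(1)<0$ is (20).

Finally, as $K\to0$, $R\to-1$ at each fixed $w$, so $w_*\to0$. The bound $U\le1$ at $w_*$ then forces $\phi\to0$ and $u\to0$. Hence $d_{\rm out}\to1/2$. ∎

If $\Lambda b>1+2b$, the quadratic in (20) has two positive zeros $K_-<K_+$. Between them, out-of-phase locking is unstable at every detuning. As $\Lambda\to\infty$, we have $K_-\sim b/\Lambda$ and $K_+\sim\Lambda b$. Comparison with (19) shows that, for large $\Lambda$, there is a nonempty band

$$K_-<K<K_{\min}$$

in which no locked state is stable at any detuning. The band is absent for $\Lambda=0$.

## III. Global analysis: beating motion of coupled micromechanical LCOs

In this section, we average a second time, over the exchange of energy between the beams. This gives a condition for locking from almost every initial state, and it identifies the motion at the lower edge of the band.

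The phrase *in the ordered limit* means: for $p$ sufficiently close to 1, then $\eta$ sufficiently small depending on $p$, and then $\varepsilon$ sufficiently small depending on both.

### A. Averaging over the beat cycle

At onset, with $\theta=\theta_1-\theta_2$, system (8) becomes

$$\begin{aligned}x'&=-\omega y+\tfrac\eta2Nm^2x,& y'&=\omega x-Km+\tfrac\eta2Nm^2y,\\ m'&=Ky-\tfrac\eta2Nm(1-m^2),& N'&=\eta N\big[1-\tfrac12N(1+m^2)\big],\end{aligned}\tag{21}$$

with $\theta'=b(Nm-\theta)$. At $\eta=0$, the flow on the unit sphere is Hamiltonian, with

$$E=Kx+dm+Nm^2/4.$$

Suppose that a level set of $E$ is a single closed orbit, with period $\Pi=2\pi/\nu$. Let $I$ be the area of the part of the sphere where $E$ is larger. Write $\langle\cdot\rangle$ for the average over the orbit, $\operatorname{Var}$ for the variance, and $y_k$ for the Fourier coefficients of $y$.

**Lemma.** *To first order in $\eta$, $\langle I'\rangle=\tfrac12\eta\Pi N\langle y^2\rangle\mathcal B$, where*

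$$\langle y^2\rangle\mathcal B=\langle y^2(2m\omega-Kx)\rangle+\frac N4\operatorname{Var}(m^2)-\Lambda bK^2\sum_k\frac{|y_k|^2}{b^2+k^2\nu^2}.\tag{22}$$

*Proof.* The coarea formula gives $I'=-\Pi\,(E'-\langle m^2\rangle N'/4)$. To first order, (21) gives

$$E'=-\frac{\eta N}2\big[\omega m(1-m^2)-Km^2x\big]+\frac{m^2N'}4-\frac{\eta\Lambda}2\theta m'.$$

On the unperturbed orbit, the bracket equals $m(xy'+\omega y^2)$. Integration by parts turns its average into $\langle y^2(2m\omega-Kx)\rangle$. The terms in $N'$ contribute $\eta\Pi N^2\operatorname{Var}(m^2)/8$ to $\langle I'\rangle$.

The periodic temperature response is $\theta_k=Nbm_k/(b+ik\nu)$. Since $m'=Ky$, it gives

$$\langle\theta m'\rangle=-NbK^2\sum_k\frac{|y_k|^2}{b^2+k^2\nu^2}.$$

Adding the three contributions proves (22). ∎

Two standard facts connect this average with the model.

*Reduction.* Consider a compact region filled by closed orbits and centers of the conservative flow. At $\eta=0$, the temperatures approach an invariant graph over this region at rate $b$, while mechanical perturbations grow at most linearly. The graph is normally hyperbolic of every order, so it persists for small $\eta$ after a cutoff outside the region [14].

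Multiply the vector field on the graph by $\Pi/2\pi$, which is smooth even at the centers. The unperturbed flow is then $2\pi$-periodic, and the time-$2\pi$ map is $\mathrm{id}+2\pi\eta V+O(\eta^2)$. The $(I,N)$ components of $V$ are $\langle I'\rangle$ and $\langle N'\rangle$, multiplied by $\Pi/(2\pi\eta)$.

*Persistence.* Suppose that $V$ points into a compact region, and that its chain recurrent set [15] there consists of finitely many hyperbolic equilibria. The same then holds for $C^1$-close vector fields, and for smooth maps $\mathrm{id}+\sigma V+O(\sigma^2)$ with small $\sigma>0$. Indeed, their chains are chains of $V$ with small jumps, so their recurrent points lie near the equilibria. In a fixed small neighborhood of each equilibrium, hyperbolicity leaves a single invariant point.

### B. Analytical results: synchronization from almost every initial state

Define

$$W_-=\max(|d|-1,0)^2+K^2-K,\qquad W_+=(|d|+1)^2+K^2+K.$$

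**Theorem 4.** *Suppose that $W_->0$ and*

$$\frac{\Lambda bK^2}{b^2+W_+}>\sqrt{K^2+4d^2}+2+\frac{2K^2}{W_-}.\tag{23}$$

*Fix a bound on the initial values of $|\tau_j|$. In the ordered limit, almost every solution of (1)–(2) that starts in the shell converges to the unique in-phase locked state.*

*Proof.* By (21), $N$ increases for $N<1$ and decreases for $N>2$. All recurrence is therefore confined to an arbitrarily thin enlargement of $1\le N\le2$. We estimate for $N\le2$; the strict inequalities survive the enlargement.

Differentiating the conservative equations gives

$$y''+Wy=0,\qquad W=\omega^2+K^2-KNx/2,\qquad W_-\le W\le W_+.$$

At an equilibrium, $W=\Omega^2$, so every equilibrium is a center. By the index theorem there are exactly two on each sphere. They are the maximum of $E$, with $x>0$, and the minimum, with $x<0$. All other orbits are closed.

On a closed orbit, $(m')^2=K^2(1-m^2)-(E-dm-Nm^2/4)^2$. Thus $m$ oscillates between two turning points, and the zeros of $y$ are $\Pi/2$ apart. Sturm comparison gives $\nu^2\ge W_-$. Wirtinger's inequality then gives

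$$\operatorname{Var}(m^2)\le\frac{\langle(2Kmy)^2\rangle}{\nu^2}\le\frac{4K^2\langle y^2\rangle}{W_-}.$$

Also $\langle(y')^2\rangle=\langle Wy^2\rangle\le W_+\langle y^2\rangle$. By Jensen's inequality,

$$\sum_k\frac{|y_k|^2}{b^2+k^2\nu^2}\ge\frac{\langle y^2\rangle}{b^2+W_+}.$$

Finally,

$$2m\omega-Kx=2dm-Kx+Nm^2\le\sqrt{K^2+4d^2}+2.$$

Inserting these bounds in (22) and using (23), we find that $\mathcal B$ is bounded above by a negative constant.

Thus $I$ decreases strictly along $V$, except on the two curves of centers $I=0$ and $I=4\pi$. On each curve, $N'$ has exactly one zero, because its derivative at any zero is $\eta\lambda<0$. Near these curves, $\langle y^2\rangle$ is comparable to $I$ and to $4\pi-I$, respectively. The chain recurrent set of $V$ therefore consists of two hyperbolic equilibria: an in-phase sink and an unstable out-of-phase point.

Persistence transfers this conclusion first to $p$ near 1, and then, through the reduction, to the slow flow with small $\eta$.

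For the full model, the time-$2\pi$ map of (5) and the $\tau_j$ equations is a near-identity map generated by the slow flow, with error $O(\varepsilon^2)$. Its chains project to chains of the slow flow modulo the common phase. Its recurrent points therefore lie near two circles. There, persistence applies to the return map used in Theorem 1.

Every solution consequently converges to one of the two locked states. The stable manifold of the out-of-phase state has measure zero. ∎

Condition (23) is sharp to leading order. Fix $K>1$ and $b$, and let $\Lambda\to\infty$. Then (23) holds for

$$|d|\le(1-o(1))\,(\Lambda bK^2/2)^{1/3},$$

which is the full width of the tongue in Theorem 2(iv). For $K\le1$, it holds on the part of this range with $|d|\ge2$.

### C. Analytical results: the quasi-periodic state

**Theorem 5.** *Let $d=0$ and $\Lambda b>1+2b$. Suppose that, at $K=K_-$,*

$$(1-2K-4K^2)(b^2+K^2+K)>K(K+1)(8K+1),\tag{24}$$

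*which is true for all large $\Lambda$. For each $K$ slightly above $K_-$, in the ordered limit, (1)–(2) has an attracting invariant two-torus near the unstable out-of-phase state. On this torus, the amplitudes are modulated at a frequency close to $\varepsilon\sqrt{K^2+K}$.*

*Proof.* Near the center $x=-1$, use $v=\langle m^2\rangle$ and $N$ as coordinates for the averaged system. Its $N$-nullcline is $N=2/(1+v)$.

On this nullcline, to leading order, $m$ and $y$ are sinusoids in quadrature. They satisfy $\langle y^2\rangle=v(K+1)/K$, and $x=-1+(m^2+y^2)/2$. Up to $O(v^2)$,

$$\frac{\langle y^2m^2\rangle}{\langle y^2\rangle}=\frac v2,\qquad \frac{\langle y^4\rangle}{\langle y^2\rangle}=\frac{3v(K+1)}{2K},\qquad\frac{\operatorname{Var}(m^2)}{\langle y^2\rangle}=\frac{vK}{2(K+1)}.$$

Higher harmonics carry a fraction $O(v^2)$ of $\langle y^2\rangle$. Therefore

$$\nu^2=\frac{\langle Wy^2\rangle}{\langle y^2\rangle}+O(v^2)=K^2+K-v\big(2K+\tfrac14\big)+O(v^2).$$

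Equation (22) now gives $\mathcal B=\mathcal B_0+\mathcal B_1v+O(v^2)$, with

$$\mathcal B_0=K-\frac{\Lambda bK^2}{b^2+K^2+K},\qquad \mathcal B_1\big|_{K=K_-}=\frac14-K+\frac K{4(K+1)}-\frac{K(2K+\frac14)}{b^2+K^2+K}.$$

The coefficient $\mathcal B_0$ passes through a simple zero at $K_-$ and becomes negative. Inequality (24) says that $\mathcal B_1>0$.

Since $I$ decreases with $v$, the rate $v'$ is a negative multiple of $v\mathcal B$. For $K$ just above $K_-$, there is thus an equilibrium with $v\approx-\mathcal B_0/\mathcal B_1>0$. It is a hyperbolic sink, because $N$ relaxes to its nullcline and $\mathcal B$ increases with $v$ along that nullcline.

The sink persists for $p$ near 1. By the reduction, it gives a hyperbolic attracting closed orbit of the slow flow for small $\eta$. Taking $\arg c_1$ as the independent variable puts the full model in periodic averaging form. A hyperbolic attracting closed orbit of the averaged equations then yields an attracting invariant torus for small $\varepsilon$ [16, Sec. 4.4]. ∎

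## IV. Discussion

The last term of (12) explains the order of the states. When the beams exchange energy, the thermal part of their frequency shift lags behind their amplitudes. For $\Lambda>0$, this lag damps the beating about an in-phase state and amplifies it about an out-of-phase state. The tongue edges (15) are crossings of a complex pair of multipliers. The instability therefore first appears as sidebands at a spacing $\varepsilon\Omega$.

For comparison with [4], we evaluate the formulas by hand at the parameter values tabulated there. We first measure displacement and temperature from their static values, $z\approx0.0097$ and $T\approx3.95$, and rescale time by the static stiffness, about $1.16$. These changes are of higher order in the limit considered. They give

$$p\approx1.55,\qquad\varepsilon\approx0.13,\qquad\eta\approx0.003,\qquad b\approx0.78,\qquad\Lambda\approx16,$$

with $\zeta\approx0.155K$ and $\kappa_2-1\approx0.27d$.

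| Feature | Onset formulas | Computations reported in [4] |
|---|---|---|
| End of out-of-phase locking, identical beams | $\zeta\approx0.008$, by (20) | Lost within $0<\zeta\le0.025$ |
| State that follows | Attracting torus, since (24) holds | Quasi-periodic |
| Weakest coupling for in-phase locking | $\zeta\approx0.035$ | None seen below $\zeta=0.025$ |
| In-phase threshold at $\kappa_2=0.9$ | $\zeta\approx0.07$ | Quasi-periodic at $0.05$, locked at $0.1$ |

With $\Lambda=0$, identical beams would have a stable out-of-phase state at every coupling. In-phase locking would require $\zeta\gtrsim0.15$, beyond the whole sweep in [4]. Within this reduction, the lag is therefore needed to obtain the reported sequence.

The analysis also makes two predictions that can be tested. By (16), identical beams first lock in phase with unequal amplitudes, here for roughly $0.04<\zeta<0.15$. By (4), the air gap controls $\Lambda$ through $\cot4\pi\bar z$. It can thus be used to widen the tongue at fixed scaled coupling, according to the cube-root law of Theorem 2(iv).

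These results have limits. The theorems are asymptotic and give no numerical bounds on $\varepsilon$, $\eta$ or $p-1$. The table is consequently a consistency check and not a proof for those parameter values, where omitted terms such as the frequency dependence of the gain may shift the thresholds. We have not classified all attractors in the unlocked band. Where (23) fails, a stable locked state may coexist with other motions, as in [5].

## V. Conclusions

We derived the Arnold tongues of the opto-thermal pair in the weakly nonlinear, high-$Q$ limit. One closed-form criterion decides the stability of every nondegenerate locked state. Near onset, a sufficiently large thermal lag parameter separates weak-coupling out-of-phase locking from in-phase locking by an unlocked band, which identical beams enter through an attracting torus. The lag also widens the in-phase tongue. Under an explicit, asymptotically sharp condition, the in-phase state attracts almost every initial state.

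## References

[1] M. C. Cross, J. L. Rogers, R. Lifshitz and A. Zumdieck, "Synchronization by reactive coupling and nonlinear frequency pulling," *Phys. Rev. E* 73, 036205, 2006.

[2] M. H. Matheny et al., "Phase synchronization of two anharmonic nanomechanical oscillators," *Phys. Rev. Lett.* 112, 014101, 2014.

[3] K. Aubin et al., "Limit cycle oscillations in CW laser-driven NEMS," *J. Microelectromech. Syst.* 13, 1018–1026, 2004.

[4] A. Bhaskar, M. Walth, R. H. Rand and A. T. Zehnder, "Synchronization in pairs of opto-thermally driven mechanically coupled micro-oscillators," arXiv:2207.09376.

[5] A. Bhaskar, M. Walth, R. H. Rand and A. T. Zehnder, "Bistability in coupled opto-thermal micro-oscillators," arXiv:2112.15213.

[6] R. H. Rand, A. T. Zehnder, B. Shayak and A. Bhaskar, "Simplified model and analysis of a pair of coupled thermo-optical MEMS oscillators," arXiv:1904.12033.

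[7] B. Shayak, A. Bhaskar, A. T. Zehnder and R. H. Rand, "Coexisting modes and bifurcation structure in a pair of coupled detuned third order oscillators," *Int. J. Non-Linear Mech.* 122, 103464, 2020.

[8] D. G. Aronson, G. B. Ermentrout and N. Kopell, "Amplitude response of coupled oscillators," *Physica D* 41, 403–449, 1990.

[9] P. R. Eastham, "Mode locking and mode competition in a nonequilibrium solid-state condensate," *Phys. Rev. B* 78, 035319, 2008.

[10] A. P. Bogatov, P. G. Eliseev and B. N. Sverdlov, "Anomalous interaction of spectral modes in a semiconductor laser," *IEEE J. Quantum Electron.* 11, 510–515, 1975.

[11] H. G. Winful and S. S. Wang, "Stability of phase locking in coupled semiconductor laser arrays," *Appl. Phys. Lett.* 53, 1894–1896, 1988.

[12] Y. Kominis, V. Kovanis and T. Bountis, "Controllable asymmetric phase-locked states of the fundamental active photonic dimer," arXiv:1709.03823.

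[13] J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, "The discrete self-trapping equation," *Physica D* 16, 318–338, 1985.

[14] N. Fenichel, "Persistence and smoothness of invariant manifolds for flows," *Indiana Univ. Math. J.* 21, 193–226, 1971.

[15] C. Conley, *Isolated Invariant Sets and the Morse Index*. American Mathematical Society, 1978.

[16] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*. Springer, 1983.
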